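\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bh}{\mathbf{H}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Bin}{Bin}
\numberwithin{equation}{section}

\begin{document}
\title[Isomorphisms between random graphs]{Isomorphisms between random graphs:\\ the limit law and the sparse case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random graph, common induced subgraph, two-point concentration, Poisson approximation}
\subjclass[2020]{05C80, 05C60, 60C05}

\begin{abstract}
Let $L_N$ be the number of vertices in a largest common induced subgraph of two independent $G(N,p)$ graphs. Two-point concentration of $L_N$ is known for fixed $p$. We prove it for $N^{-1/2+\ve}\le p\le 1/2$, and find the asymptotic law of $L_N$ throughout this range: $\pp(L_N<n)=e^{-\lambda_n}+o(1)$, where $\lambda_n$ is the expected number of isomorphic pairs of induced subgraphs on $n$ vertices. The exponent $1/2$ is best possible for this formula. For $p=1/2$ it follows that $L_N$ is not always concentrated on one point, which answers a question of Chatterjee and Diaconis. We also show that $L_N=(2/p)(\log (Np)+\kappa+o(1))$ with high probability when $N^{-1+\ve}\le p=o(1/\log N)$. Here $\kappa$ is a growth rate of trees weighted by their symmetries, and depends on $\log\log N/\log(1/p)$.
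\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma_1$ and $\Gamma_2$ be independent $G(N,p)$ graphs, and let $L_N$ be the largest $n$ for which they have isomorphic induced subgraphs on $n$ vertices. For $p=1/2$, Chatterjee and Diaconis~\cite[Theorem 1.1]{cd} proved that with probability tending to one,
\begin{equation}\label{cdthm}
\lfloor x_N-(4\log_2N)^{-1/2}\rfloor\le L_N\le \lfloor x_N+(4\log_2N)^{-1/2}\rfloor,
\end{equation}
where $x_N=4\log_2N-2\log_2\log_2N-2\log_2(4/e)+1$. Surya, Warnke and Zhu~\cite{swz} extended two-point concentration to any two fixed edge probabilities. For fixed probabilities in a neighborhood of the diagonal, Diamantidis, Konstantopoulos and Yuan~\cite{dky} narrowed the undecided window to width $C_N/\log N$, for any $C_N\to\infty$. Hypergraph versions appear in \cite{lenoir, dk}.

These results leave two questions. How is the probability shared between the two values? And what happens when $p\to0$? Our main theorem addresses both. Taking complements, we may assume that $p\le1/2$. Let $\rho_n$ be the probability that two independent $G(n,p)$ graphs are isomorphic, and let
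\[
\lambda_n:=\binom Nn^2\rho_n,\qquad m_N:=\max\{n\le N:\lambda_n\ge\log N\}.
\]

\begin{thm}\label{thm1}
Fix $\ve\in(0,1/2)$ and let $N^{-1/2+\ve}\le p=p(N)\le1/2$. Then, as $N\to\infty$,
\begin{equation}\label{law}
\max_{1\le n\le N}\bigl|\pp(L_N<n)-e^{-\lambda_n}\bigr|\to0.
\end{equation}
Moreover, $L_N\in\{m_N,m_N+1\}$ with probability tending to one.
\end{thm}

Thus $L_N=m_N$ with probability $\exp(-\lambda_{m_N+1})+o(1)$. When $p\ge(\log N)^{-1/2}$ and $n\sim m_N$, we have $\rho_n\sim n!\,(p^2+(1-p)^2)^{\binom n2}$ (Lemma \ref{denselmm}), so the law is explicit. Chatterjee and Diaconis asked whether $L_N$ is in fact concentrated on a single point when $p=1/2$; see the remark closing \cite[Section 2]{cd}. It is not.

\begin{cor}\label{cor1}
Let $p=1/2$ and $c_N:=e^{4\log_2N-x_N}/\sqrt{8\pi\log_2N}$. Then, uniformly in $n$,
\[
\pp(L_N<n)=\exp\bigl(-c_NN^{2(x_N-n)}\bigr)+o(1).
\]
For every $\gamma\in(0,1)$, there is a sequence of values of $N$ along which $L_N$ takes two consecutive values with probabilities tending to $\gamma$ and $1-\gamma$.
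\end{cor}

Formula \eqref{law} may be compared with the simulations of McCreesh and Trimble in \cite[Table 1]{cd}, which have one sample for each $N$. There $L_N$ first equals $15$ at $N=35$, and first equals $16$ at $N=43$. Replacing $\rho_n$ by $n!\,2^{-\binom n2}$, one finds $\lambda_{15}\approx0.11,\ 0.34,\ 1.00$ for $N=34,35,36$, and $\lambda_{16}\approx0.44,\ 1.11$ for $N=42,43$.

For fixed $p$, the common subgraph typically has no symmetries, and the earlier proofs rely on this. For small $p$, its symmetries affect the answer. Write $\aut(H)$ for the number of automorphisms of a graph $H$. For $1\le t\le2$, define
\[
\sigma_s(t):=\sum_T\aut(T)^{-t},\qquad \kappa(t):=\lim_{s\to\infty}\frac{\log\sigma_s(t)}{ts},
\]
where the sum is over unlabeled trees on $s$ vertices. We will see that the limit exists, that $\kappa$ is positive, continuous and nonincreasing, and that $\kappa(1)=1$.

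\begin{thm}\label{thm2}
Fix $\ve\in(0,1/2)$, and suppose that $p\ge N^{-1+\ve}$ and $p\log N\to0$. Let $t_N:=1+\log\log N/\log(1/p)$. Then, with probability tending to one,
\[
L_N=\frac2p\bigl(\log(Np)+\kappa(t_N)+o(1)\bigr).
\]
\end{thm}

For example, $p=(\log N)^{-\beta}$ with $\beta>1$ gives the constant $\kappa(1+1/\beta)$. If $p=N^{-\beta}$ with $0<\beta<1$, the constant is $1$, and $L_N$ agrees up to $o(1/p)$ with the size of the largest induced forest in a single $G(N,p)$ graph~\cite{ak}.

Our last result shows that \eqref{law} fails, at $n=m_N$, below the range of Theorem~\ref{thm1}.

\begin{thm}\label{thm3}
Fix $\ve\in(0,1/4)$ and let $N^{-1+\ve}\le p\le N^{-1/2-\ve}$. Then $L_N\le m_N-N^\ve$ with probability tending to one.
\end{thm}

The closest results for a single sparse graph are those of Bohman and Hofstad~\cite{bh} on independent sets and of Hofstad~\cite{hofstad} on induced trees. In the latter, the first moment prediction also breaks down near $p=N^{-1/2}$.

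Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}. Each of these sections begins by describing the ideas that it borrows. Section \ref{sec4} lists some problems.

\section{The limit law}\label{sec2}
We apply the Stein--Chen method~\cite{chen} to a count of isomorphic pairs whose common subgraph is well behaved. Restricting to well-behaved graphs is a device of Surya, Warnke and Zhu~\cite{swz}, who also used the Stein--Chen method, for the different problem of counting induced copies of a small random graph in $G(N,1/2)$. We exclude large overlaps by giving every outside vertex many neighbors inside, adapting an idea from \cite{bh, hofstad}. The main new step is Proposition~\ref{mainprop}. It describes a sparse random graph conditioned to be isomorphic to an independent copy, and its proof does not need the asymptotic value of $\rho_n$.

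Throughout, $\ve\in(0,1/2)$ is fixed, $N^{-1+\ve}\le p\le1/2$, and $N$ is large. Implicit constants may depend on $\ve$. Let
\[
r:=\frac p{1-p},\qquad q:=p^2+(1-p)^2=(1-p)^2(1+r^2),\qquad n_0:=\frac{4\log(Np)}{\log(1/q)}.
\]
Then $n_0p$ is of order $\log N$, and $n_0p\sim2\log(Np)$ if $p\to0$. By passing to subsequences, we may assume that either $p\ge(\log N)^{-1/2}$ for all $N$ (the \emph{dense case}) or $p<(\log N)^{-1/2}$ for all $N$ (the \emph{sparse case}).

For a graph $H$ with $n$ vertices and $e(H)$ edges, let
\[
w(H):=r^{e(H)}(1-p)^{\binom n2},\qquad \mu(H):=\pp(G(n,p)\cong H)=\frac{n!\,w(H)}{\aut(H)}.
\]
So $\rho_n=\sum_H\mu(H)^2$, summed over unlabeled graphs. Let $\bh$ be a $G(n,p)$ graph conditioned to be isomorphic to an independent copy. For each graph $H$ on $[n]=\{1,\dots,n\}$,
\begin{equation}\label{nu}
\pp(\bh=H)=\frac{n!\,w(H)^2}{\rho_n\aut(H)}.
\end{equation}
Let $\inj(F,H)$ be the number of injections $V(F)\to V(H)$ that take edges to edges.

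\begin{prop}\label{mainprop}
Fix $\eta\in(0,1)$ and let $K:=\exp((\log N)^{4/5})$. In the sparse case, if $n\sim n_0$, then with probability tending to one:
\begin{enumerate}
\item[(a)] every vertex of $\bh$ has degree at most $\eta np$;
\item[(b)] $\inj(F,\bh)\le(Kn)^sr^{e(F)}$ for every $s\le n$ and every graph $F$ on $s$ vertices.
\end{enumerate}
\end{prop}

The proof uses the following switching lemma. Its point is that the number of ways to undo a switch also bounds the number of symmetries that the switch can create.

\begin{lmm}\label{switch}
Let $\to$ be a relation on the graphs on $[n]$ that is invariant under permutations of $[n]$. Suppose that $H\to H'$ implies $e(H)=e(H')+d$, and that every $H'$ has at most $D$ predecessors. Then the expected number of successors of $\bh$ is at most $(Dr^d)^2$.
\end{lmm}
\begin{proof}
Let $H\to H'$. The automorphism group of $H'$ acts on the predecessors of $H'$, and the stabilizer of $H$ consists of automorphisms of $H$. Hence $\aut(H')\le D\aut(H)$. By \eqref{nu}, $\pp(\bh=H)\le Dr^{2d}\,\pp(\bh=H')$. Now sum over all pairs with $H\to H'$.
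\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
First, let $F$ be connected, with $s$ vertices and $s+i$ edges, where $i\ge0$. Put $x:=n^sr^{s+i}$. Apply Lemma \ref{switch} to the operation of deleting the edges of a copy of $F$. Here $D\le n^s/\aut(F)$, and $H$ has $\inj(F,H)/\aut(F)$ successors. So $\ee\inj(F,\bh)\le x^2$. Since $\inj(F,\bh)$ is an integer, Markov's inequality gives
\[
\pp(\inj(F,\bh)>K^sx)\le\min\{x^2,xK^{-s}\}\le x^{3/2}K^{-s/2}.
\]
There are at most $4^s$ unlabeled trees on $s$ vertices, and hence at most $4^ss^2\binom{s^2}{i}$ choices of $F$. The probability that (b) fails for some connected $F$ containing a cycle is therefore at most
\[
\sum_{s=3}^n4^ss^2(nr)^{3s/2}K^{-s/2}\exp(s^2r^{3/2}).
\]
This tends to zero, because $nr=O(\log N)$ and $nr^{3/2}=O((\log N)^{3/4})=o(\log K)$.

Suppose that (b) holds for all such $F$. If one of them is a subgraph of $\bh$, then $1\le(Knr)^sr^i$, and so $i/s=o(\log K)$. Thus, with probability tending to one,
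\begin{equation}\label{degen}
\text{every subgraph of $\bh$ has minimum degree at most $g:=\lfloor\log K\rfloor$.}
\end{equation}
Next, apply Lemma \ref{switch} to the deletion of a star with $h:=\lfloor(\log N)^2\rfloor$ edges. The expected number of such stars in $\bh$ is at most $n^2(enr/h)^{2h}=o(1)$. So with probability tending to one,
\begin{equation}\label{crude}
\text{every vertex of $\bh$ has degree at most $h$.}
\end{equation}

To get (a), we spread the edges at a vertex of large degree among several vertices of small degree. Fix a large integer $k$, and let $d:=\lfloor\eta np/2\rfloor$. Since $d$ is of order $\log N$, we have $k(g+k)\le d$. Suppose that a graph $H$ has vertices $u,v$ (possibly equal), a set $Y$ of $k$ neighbors of $u$, and a set $X$ of $d$ neighbors of $v$, such that
\begin{itemize}
\item $u$ has degree at most $h$, and each vertex of $Y$ has degree less than $g+k$;
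\item no vertex of $X$ is in $Y$ or adjacent to $Y$.
\end{itemize}
Write $H\to H'$ if, for some such choice, $H'$ is obtained by replacing each edge $xv$, $x\in X$, by an edge from $x$ to a vertex of $Y$. This does not change the number of edges.

We count the predecessors of $H'$. The conditions force $v\notin Y$ and $u\notin X\cup Y$. So in $H'$, the vertex $u$ still has degree at most $h$ and is adjacent to all of $Y$. This leaves at most $n^2h^k$ choices for $(u,v,Y)$. The new edges form a subset of the at most $d+k(g+k)\le2d$ edges of $H'$ that meet $Y$, and once they are chosen, $H$ is determined. So we may take $D=n^2h^k4^d$.

Now suppose that $H$ has the properties \eqref{degen} and \eqref{crude}, and a vertex $v$ of degree greater than $\eta np$. The set $U$ of vertices of degree at least $g+k$ contains $v$. By \eqref{degen}, some $u\in U$ has at most $g$ neighbors in $U$, and hence has a set $Y$ of $k$ neighbors outside $U$. At most $k(g+k)\le d$ vertices are in $Y$ or adjacent to $Y$, while $v$ has more than $2d$ neighbors. So a set $X$ exists, and $H$ has at least $k^d$ successors. By Lemma~\ref{switch}, the probability that $\bh$ is such a graph is at most
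\[
D^2k^{-d}\le N^5(16/k)^d,
\]
which tends to zero if $k$ is large enough. This proves (a).

If (a) holds and $F$ is a tree on $s$ vertices, then $\inj(F,\bh)\le n(\eta np)^{s-1}\le n^sr^{s-1}$. So (b) holds for all connected $F$. Multiplying over components gives it for all $F$.
\end{proof}

In the dense case we use a standard asymmetry estimate instead; compare \cite[Proposition 2.1]{cd}. Let $\hat p:=p^2/q$, so that $\pp(G(n,\hat p)=H)=w(H)^2q^{-\binom n2}$.

\begin{lmm}\label{denselmm}
In the dense case, if $n\sim n_0$, then $\ee\aut(G(l,\hat p))\to1$ uniformly for $n/2\le l\le n$. Moreover, $\rho_n\sim n!\,q^{\binom n2}$, and $\pp(\bh=H)\le2\,\pp(G(n,\hat p)=H)$ for all~$H$.
\end{lmm}
\begin{proof}
A permutation of $[l]$ that moves $s$ points moves at least $s(l-2)/2$ unordered pairs. Since $\hat p\le1/2$, an orbit of $k\ge2$ pairs consists entirely of edges or entirely of non-edges with probability $\hat p^k+(1-\hat p)^k\le(1-\hat p)^{k-1}\le e^{-\hat pk/2}$. Therefore
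\[
\ee\aut(G(l,\hat p))\le1+\sum_{s\ge2}\bigl(le^{-\hat p(l-2)/4}\bigr)^s.
\]
This tends to $1$, because $\hat pl$ is at least of order $\sqrt{\log N}$ and $\log l=O(\log\log N)$. The other claims follow from \eqref{nu}, which gives $\rho_n=n!\,q^{\binom n2}\,\ee(1/\aut(G(n,\hat p)))$.
\end{proof}

The next two lemmas cover both cases. Let $\theta:=(\log N)^{-1/2}$.

\begin{lmm}\label{firstlmm}
For every $n$,
\begin{equation}\label{rhobd}
q^{\binom n2}\le\rho_n\le8^n(1+nr)^{2n}q^{\binom n2}.
\end{equation}
Consequently, $\lambda_n\ge\log N$ for $1\le n\le(1-\theta)n_0$, and $\lambda_n\to0$ uniformly for $n\ge(1+\theta)n_0$. In particular, $m_N\sim n_0$.
\end{lmm}
\begin{proof}
The lower bound is the probability that two $G(n,p)$ graphs are equal. For the upper bound, assign to each unlabeled $H$ a spanning subgraph $J$ as follows. Keep the tree components, and from every other component keep a connected spanning subgraph with exactly one cycle. There are at most $8^n$ possibilities for $J$: it is described by a sequence of rooted plane trees with $n$ vertices in total (at most $4^n$ choices), cut into blocks that form the components (at most $2^n$ choices).

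Let $F$ be the union of the tree components, and let $f$ be its number of vertices. A labeled forest is specified by letting each vertex choose a parent or no parent, so $f!\,r^{e(F)}/\aut(F)\le(1+fr)^f$. Since $\aut(H)\ge\aut(F)$ and $e(J)=e(F)+n-f$,
\[
\frac{n!\,r^{e(H)}}{\aut(H)}\le(nr)^{n-f}(1+fr)^fr^{e(H)-e(J)}\le(1+nr)^nr^{e(H)-e(J)}.
\]
For given $J$, the sum of $r^{2(e(H)-e(J))}$ over $H$ is at most $(1+r^2)^{\binom n2}$. This proves \eqref{rhobd}.

Now use $(N/n)^n\le\binom Nn\le(eN/n)^n$ and $q^{n/2}=(Np)^{-2n/n_0}$. They show that
\[
n^{-1}\log\lambda_n-2(1-n/n_0)\log(Np)
\]
is at least $-O(\log\log N)$ for $n\le n_0$, and at most $O(1)$ for $n\ge n_0$. The remaining claims follow.
\end{proof}

\begin{lmm}\label{atomlmm}
If $n\sim n_0$, then $\max_H\mu(H)^2=o(\rho_n)$.
\end{lmm}
\begin{proof}
For large $s$, there are at least $2^{s/2}$ unlabeled trees $T$ on $s$ vertices with $\aut(T)=1$. Indeed, take a path on $s-\lfloor s/3\rfloor$ vertices, and attach a leaf to each of $\lfloor s/3\rfloor$ of its vertices, avoiding the first two and the last two. The original path is the unique longest path. There are $2^{(2/3+o(1))s}$ choices, and at most $2^{(1/3+o(1))s}$ of them are invariant under reversal.

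Fix a large $s_0$. Suppose that $H$ has a component on $s\ge s_0$ vertices. Among its components of this size, let $C$ be one whose isomorphism type has the largest multiplicity, say $m$. Replace one copy of $C$ by an asymmetric tree $T\not\cong C$ on $s$ vertices. The number of edges does not increase, and $\aut(H)$ is multiplied by at most $(m+1)/m\le2$. We obtain at least $2^{s/2}-1$ nonisomorphic graphs $H'$ with $\mu(H')\ge\mu(H)/2$. So $\mu(H)^2\le4\rho_n/(2^{s_0/2}-1)$.

Otherwise, all components of $H$ have fewer than $s_0$ vertices. If the type $C$ has multiplicity $m_C$, then
\[
\frac{r^{e(H)}}{\aut(H)}\le r^n\prod_C\frac{r^{-m_C}}{m_C!}\le r^ne^{O(1/r)}=r^ne^{o(n)}.
\]
Comparing with the asymmetric trees on $n$ vertices gives $\mu(H)^2\le e^{o(n)}2^{-n/2}\rho_n$. Since $s_0$ is arbitrary, the lemma follows.
\end{proof}

We now set up the count, for $n\sim n_0$. Fix $\eta\in(0,1)$ with $\eta+2\eta\log(1/\eta)\le\ve/10$. Markov's inequality for $\eta^{\Bin(l,p)}$ gives
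\begin{equation}\label{chernoff}
\pp(\Bin(l,p)\le2\eta np)\le e^{-lp+\ve np/10}\qquad\text{for }l\le n.
\end{equation}
In the sparse case, call a graph on $n$ vertices \emph{good} if it has the properties (a) and (b) of Proposition \ref{mainprop}. In the dense case, call every graph good. For a pair $\alpha=(A,B)$ of $n$-element subsets of $[N]$, let $I_\alpha$ be the indicator that $\Gamma_1[A]$ and $\Gamma_2[B]$ are isomorphic and good. Let $W:=\sum_\alpha I_\alpha$. Then $\ee(W)\sim\lambda_n$.

Say that $\beta=(A',B')$ has \emph{type} $(l,m)$ relative to $\alpha$ if $|A\cap A'|=l$ and $|B\cap B'|=m$. For unlabeled $H,H'$, let $M_l(H,H'):=\pp(\Gamma_1[A]\cong H,\ \Gamma_1[A']\cong H')$. Then
\[
P(l,m):=\ee(I_\alpha I_\beta)=\sum_{H,H'\text{ good}}M_l(H,H')M_m(H,H')\le\sqrt{P(l,l)P(m,m)}.
\]
Define
\[
h_l:=\binom nl\binom{N-n}{n-l}\Big/\binom Nn,\qquad a_l:=\frac{h_l\sqrt{P(l,l)}}{\rho_n}.
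\]
It follows that
\begin{equation}\label{factor}
\sum_{\alpha,\beta\text{ of type }(l,m)}\ee(I_\alpha I_\beta)=\binom Nn^4h_lh_mP(l,m)\le\lambda_n^2a_la_m.
\end{equation}
Note that $a_0\le1$ and $a_n\le\lambda_n^{-1/2}$.

\begin{lmm}\label{smalllmm}
If $n\sim n_0$, then uniformly for $1\le l\le n$,
\[
a_l\le\Bigl(N^{o(1)}\,\frac nl\,(Np)^{-(1-l/n)}\Bigr)^l.
\]
\end{lmm}
\begin{proof}
For a graph $F$ on $[l]$, let $\pi_H(F)$ be the probability that a uniformly random labeling of $H$ by $[n]$ induces $F$ on $[l]$. Given that $G(n,p)$ induces $F$ on $[l]$, it is isomorphic to $H$ with probability $\mu(H)\pi_H(F)/w(F)$. So conditioning on $\Gamma_1[A\cap A']$ gives
\[
M_l(H,H')=\mu(H)\mu(H')R(H,H'),\qquad R(H,H'):=\sum_F\frac{\pi_H(F)\pi_{H'}(F)}{w(F)}.
\]
Thus $P(l,l)/\rho_n^2=\ee(R(\bh,\bh')^2;\ \bh,\bh'\text{ good})$, where $\bh'$ is an independent copy of $\bh$. We claim that
\begin{equation}\label{pll}
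P(l,l)/\rho_n^2\le N^{o(l)}q^{-\binom l2}.
\end{equation}

In the dense case, Lemma \ref{denselmm} gives $\ee\pi_{\bh}(F)\le2w(F)^2q^{-\binom l2}$. Since $\sum_F\pi_H(F)\pi_{H'}(F)\le1$, the Cauchy--Schwarz inequality yields
\[
\ee R(\bh,\bh')^2\le\sum_F\frac{(\ee\pi_{\bh}(F))^2}{w(F)^2}\le4q^{-2\binom l2}\sum_Fw(F)^2=4q^{-\binom l2}.
\]
In the sparse case, let $H$ be good. By (b) and the inequality $n!/(n-l)!\ge(n/e)^l$, we have $\pi_H(F)\le(eK)^lr^{e(F)}$. Therefore
\[
R(H,H')^2\le(eK)^{2l}(1-p)^{-2\binom l2}=(eK)^{2l}(1+r^2)^{\binom l2}q^{-\binom l2}.
\]
As $K=N^{o(1)}$ and $nr^2=o(\log N)$, this proves \eqref{pll}.

To finish, combine \eqref{pll} with the bounds $h_l\le\binom nl(n/N)^l\le(en^2/(lN))^l$, $n/N\le N^{o(1)}/(Np)$ and $q^{-l/4}\le N^{o(1)}(Np)^{l/n}$.
\end{proof}

Overlaps close to $n$ need a separate argument. In the sparse case, if $p\ge N^{-1/2+\ve}$ and $n\sim n_0$, then $np\ge(1+2\ve-o(1))\log N$. So \eqref{chernoff} gives
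\begin{equation}\label{lowdeg}
\pp(\Bin(n,p)\le2\eta np)\le N^{-1-\ve}.
\end{equation}

\begin{lmm}\label{largelmm}
Suppose that $p\ge N^{-1/2+\ve}$ and $n\sim n_0$.
\begin{enumerate}
\item[(i)] In the dense case, $\sum_{3n/4<l<n}a_l=o(\lambda_n^{-1/2})$.
\item[(ii)] In the sparse case, there is a constant $\delta>0$ with the following property. Given $I_\alpha=1$, with probability tending to one there is no $\beta$ with $I_\beta=1$ whose type has a coordinate strictly between $(1-\delta)n$ and $n$.
\end{enumerate}
\end{lmm}
\begin{proof}
(i) Write $l=n-j$. For $F$ on $[l]$, let $Q_F(H)$ be the conditional probability that $G(n,p)\cong H$, given that it induces $F$ on $[l]$. At most $n^j\aut(F)$ extensions of $F$ to $[n]$ are isomorphic to a given $H$: choose the images in $H$ of the $j$ new vertices, and then an isomorphism from $F$ to the rest of $H$. So the Cauchy--Schwarz inequality gives
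\[
\sum_HQ_F(H)^2\le n^j\aut(F)\,q^{\binom n2-\binom l2}\le n^j\aut(F)\,q^{jl}.
\]
Let $\beta$ have type $(l,l)$, and let $F_1:=\Gamma_1[A\cap A']$ and $F_2:=\Gamma_2[B\cap B']$. Given $\Gamma_1[A]$ and $\Gamma_2[B]$, the probability that $I_\beta=1$ is
\[
\sum_HQ_{F_1}(H)Q_{F_2}(H)\le\tfrac12n^jq^{jl}(\aut(F_1)+\aut(F_2)).
\]
Given $I_\alpha=1$, each $F_i$ is distributed as the restriction of $\bh$ to $[l]$. So $P(l,l)\le3\rho_nn^jq^{jl}$ by Lemma \ref{denselmm}. Since $h_l\le(nN)^j/\binom Nn$, we get
\[
a_l^2\le3\lambda_n^{-1}(n^3N^2q^l)^j.
\]
Here $n=N^{o(1)}$ and $q^l\le N^{-3+o(1)}$, and (i) follows.

(ii) By symmetry, it suffices to consider the first coordinate. The edges of $\Gamma_1$ leaving $A$ are independent of $I_\alpha$. By \eqref{lowdeg}, with probability at least $1-N^{-\ve}$, every vertex outside $A$ has more than $2\eta np$ neighbors in $A$. Suppose that this happens, that $\Gamma_1[A']$ is good, and that $j:=|A'\setminus A|$ lies in $[1,\delta n]$. By (a), each of the $j$ vertices of $A'\setminus A$ has at least $\eta np$ neighbors in the $j$-element set $A\setminus A'$. Since $\pp(\Bin(j,p)\ge x)\le(ejp/x)^x$, the probability that two such sets exist is at most
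\[
\sum_{j\ge1}\bigl(N^2(e\delta/\eta)^{\eta np}\bigr)^j.
\]
As $np\ge\log N$, this tends to zero if $(e\delta/\eta)^\eta\le e^{-3}$.
\end{proof}

\begin{lmm}\label{poislmm}
If $p\ge N^{-1/2+\ve}$ and $\lambda_n\to\lambda\in(0,\infty)$, then $\pp(L_N<n)\to e^{-\lambda}$.
\end{lmm}
\begin{proof}
By Lemma \ref{firstlmm}, $n\sim n_0$. Put $\lambda':=\ee(W)$, so that $\lambda'\to\lambda$. Since
\[
0\le\pp(L_N\ge n)-\pp(W>0)\le\lambda_n-\lambda',
\]
it is enough to estimate $\pp(W=0)$. Let $f(0):=0$ and $f(k):=\int_0^1x^{k-1}e^{-\lambda'x}\,dx$ for $k\ge1$. Then $0\le f\le1$ and $\lambda'f(k+1)-kf(k)=1_{\{k=0\}}-e^{-\lambda'}$. Fix $\alpha$, and let $V$ be the sum of $I_\beta$ over all $\beta$ of type $(0,0)$. By symmetry, and because $V$ is independent of~$I_\alpha$,
\begin{align*}
|\pp(W=0)-e^{-\lambda'}|&=\lambda'\,\bigl|\ee f(W+1)-\ee(f(W)\mid I_\alpha=1)\bigr|\\
&\le\lambda'\,\pp(W\ne V)+\lambda'\,\pp(W\ne V+1\mid I_\alpha=1).
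\end{align*}
The first probability is at most $2\lambda'n^2/N$, which tends to zero since $n\le N^{1/2-\ve+o(1)}$. For the second, we must exclude all types other than $(0,0)$ and $(n,n)$.

Let $\delta$ be as in Lemma \ref{largelmm} in the sparse case, and let $\delta:=1/4$ in the dense case. For $l\le\ve n$, the quantity raised to the power $l$ in Lemma \ref{smalllmm} is at most $N^{-\ve+o(1)}$, because $(Np)^{1-\ve}\ge N^{1/2}$. For $\ve n<l\le(1-\delta)n$, it is at most $N^{-\delta/2+o(1)}$. Let $S$ be the set of integers in $[1,(1-\delta)n]$ in the sparse case, and in $[1,n-1]$ in the dense case. Using Lemma \ref{largelmm}(i) in the latter, we get $\sum_{l\in S}a_l\to0$. Also $a_0$ and $a_n$ are bounded. So by \eqref{factor}, the types with one coordinate in $S$ and the other in $S\cup\{0,n\}$ contribute $o(1)$ to $\ee(W\mid I_\alpha=1)$.

By Lemma \ref{largelmm}(ii), only the types $(n,0)$ and $(0,n)$ remain. Each contributes at most
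\[
\frac1{\lambda'}\binom Nn^3\sum_H\mu(H)^3\le\frac{\lambda_n^{3/2}}{\lambda'}\cdot\frac{\max_H\mu(H)}{\sqrt{\rho_n}},
\]
and this tends to zero by Lemma \ref{atomlmm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For \eqref{law}, it suffices to consider a sequence $n=n(N)$ along which $\lambda_n$ has a limit in $[0,\infty]$. If the limit is $0$, use $\pp(L_N\ge n)\le\lambda_n$. If it is positive and finite, use Lemma \ref{poislmm}.

Suppose that $\lambda_n\to\infty$. We need $\pp(L_N\ge n)\to1$. By Lemma \ref{firstlmm}, we may replace $n$ by $\max\{n,\lfloor(1-\theta)n_0\rfloor\}$, and so assume that $n\sim n_0$. Fix $\lambda>1$, and let $N'\le N$ be the least integer with $\binom{N'}n^2\rho_n\ge\lambda$. By \eqref{rhobd},
\[
1\le8\bigl(eN'(1+nr)/n\bigr)^2q^{(n-1)/2}=(N'/N)^2N^{o(1)}.
\]
So $N'=N^{1-o(1)}$. In particular, $p\ge(N')^{-1/2+\ve/2}$ and $n=o(N')$. The latter, with the minimality of $N'$, gives $\binom{N'}n^2\rho_n\to\lambda$. Applying Lemma \ref{poislmm} to the first $N'$ vertices of the two graphs, we get $\liminf\pp(L_N\ge n)\ge1-e^{-\lambda}$. Since $\lambda$ is arbitrary, \eqref{law} follows.

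By \eqref{law}, $\pp(L_N\ge m_N)\to1$. Now let $n:=m_N+1$. Then $\lambda_n<\log N$, so it is enough to show that $\lambda_{n+1}\le N^{-\ve}\lambda_n$. In the dense case, Lemma \ref{denselmm} gives $\lambda_{n+1}/\lambda_n\le2N^2q^n=N^{-2+o(1)}$. In the sparse case, let $G$ and $G'$ be independent $G(n+1,p)$ graphs. By Proposition \ref{mainprop}, with probability at least $\rho_{n+1}/2$ they are isomorphic and have maximum degree at most $2\eta np$. On this event there is a vertex $v$ such that $G-\{n+1\}\cong G'-\{v\}$, and both deleted vertices have degree at most $2\eta np$. For fixed $v$, these three conditions are independent. So \eqref{lowdeg} gives
\[
\rho_{n+1}\le2(n+1)N^{-2-2\ve}\rho_n.
\]
Since $\binom N{n+1}\le\frac N{n+1}\binom Nn$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $u:=\log_2N$. We have $\log c_N=O(\log\log N)$, so for $|n-x_N|>(4u)^{-1/2}$ the formula follows from \eqref{cdthm}. For the other values of $n$, Lemma~\ref{denselmm} and Stirling's formula give $\lambda_n\sim N^{2n}2^{-\binom n2}/n!\sim2^{\psi(n)}$, where
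\[
\psi(z):=z\Bigl(2u-\frac{z-1}2-\log_2\frac ze\Bigr)-\frac12\log_2(2\pi z).
\]
Since $2u-(x_N-1)/2=\log_2(4u/e)$ and $4u-x_N=O(\log u)$,
\[
2^{\psi(x_N)}=\frac{(4u/x_N)^{x_N}}{\sqrt{2\pi x_N}}\sim c_N.
\]
Between $n$ and $x_N$, we have $\psi'=-2u+O(\log u)$. Hence $\lambda_n\sim c_NN^{2(x_N-n)}$, and the formula follows from Theorem \ref{thm1}.

For the last claim, let $\lambda:=\log(1/\gamma)$. The sequence $x_N+\log(c_N/\lambda)/(2\log N)$ tends to infinity with increments $O(1/N)$. So for infinitely many $N$ it is within $O(1/N)$ of an integer $n$. Along these $N$, the formula gives $\pp(L_N=n-1)\to\gamma$ and $\pp(L_N=n)\to1-\gamma$.
\end{proof}

\section{Sparse graphs}\label{sec3}
By Cayley's formula, $(s!/s^{s-2})^2\sigma_s(2)$ is the probability that two uniform labeled trees on $s$ vertices are isomorphic. Olsson~\cite{olsson} found the asymptotics of this probability for rooted trees, and so the constant $\kappa(2)$ is already implicit in his work. Smaller exponents $t$ arise here because the common subgraph can be a forest of many different trees of logarithmic size. For very small $p$, we follow Frieze~\cite{frieze} in combining a weak second moment bound with a concentration inequality; as in \cite{ak, cdks}, the inequality is Talagrand's. The proof of Theorem \ref{thm3} counts maximal configurations, as Hofstad~\cite{hofstad} did for induced trees.

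A \emph{chain} is a finite sequence of unlabeled rooted trees. Its \emph{size} is the total number of vertices, and its \emph{symmetry number} is the product of the numbers of root-preserving automorphisms of its terms. Let $D_s(t)$ be the sum of the $(-t)$th powers of the symmetry numbers of all chains of size $s$.

Joining consecutive roots identifies a chain of size $s$ with a tree $T$ carrying an ordered pair of marked vertices, possibly equal. The symmetry number is the order of the stabilizer of this pair, and so lies between $\aut(T)/s^2$ and $\aut(T)$. Each tree comes from at least one and at most $s^2$ chains.

\begin{lmm}\label{kappalmm}
For $1\le t\le2$, the limit $\kappa(t)$ exists, and $D_s(t)=e^{(t\kappa(t)+o(1))s}$. The function $\kappa$ is positive, continuous and nonincreasing, and $\kappa(1)=1$.
\end{lmm}
\begin{proof}
By the above, $\sigma_s(t)\le D_s(t)\le s^6\sigma_s(t)\le s^64^s$. Concatenation of chains gives $D_{s+s'}(t)\ge D_s(t)D_{s'}(t)$, so Fekete's lemma proves the first statement. For $t'<t$, comparing the $\ell^t$ and $\ell^{t'}$ norms in dimension at most $4^s$ gives
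\[
\kappa(t)\le\kappa(t')\le\kappa(t)+(1/t'-1/t)\log4.
\]
Finally, $\sigma_s(t)\ge2^{s/2}$ for large $s$ by the proof of Lemma \ref{atomlmm}, and $\sigma_s(1)=s^{s-2}/s!$.
\end{proof}

Summing over unlabeled graphs on $n$ vertices, define
\[
Z_n:=\sum_H\frac{r^{2(e(H)-n)}}{\aut(H)^2},\qquad\text{so that}\qquad\rho_n=n!^2\,r^{2n}(1-p)^{n(n-1)}Z_n.
\]

\begin{lmm}\label{zlmm}
If $p\log N\to0$, $t_N\to t\in[1,2]$ and $n\sim n_0$, then $Z_n=e^{(2\kappa(t)+o(1))n}$.
\end{lmm}
\begin{proof}
The hypotheses imply that $nr\to\infty$, $nr^2\to0$ and $r^{-1}=n^{1/t+o(1)}$. Fix $\gamma\in(0,\kappa(t))$.

We begin with the lower bound. Fix a large $h$, and divide the chains of size $h$ into at most $h^2$ classes, in each of which the symmetry numbers differ by at most a factor of $2$. By Lemma \ref{kappalmm}, some class consists of $M$ chains whose largest symmetry number $U$ satisfies
\[
MU^{-t}\ge\frac{D_h(t)}{4h^2}\ge e^{t(\kappa(t)-\gamma)h}.
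\]
In particular, $M\ge2$. Let $k$ be the least positive integer with $M^k\ge n(kh)^2$, and let $s:=kh$. Then $s$ is of order $\log n$, and $r^{-1}=M^{k/t}e^{o(s)}$. Concatenating $k$ chains from the class gives at least $M^k/s^2\ge n$ nonisomorphic trees on $s$ vertices, each with at most $s^2U^k$ automorphisms. Let $H$ consist of $\lfloor n/s\rfloor$ different such trees, together with fewer than $s$ isolated vertices. Then
\[
\sqrt{Z_n}\ge\frac{r^{e(H)-n}}{\aut(H)}\ge\frac{(r^{-1}s^{-2}U^{-k})^{\lfloor n/s\rfloor}}{s!}\ge e^{(\kappa(t)-\gamma-o(1))n}.
\]

For the upper bound, let $y:=e^{-2(\kappa(t)+\gamma)}$. For a connected unlabeled graph $C$ on $s\le n$ vertices, let $z_C:=y^sr^{2(e(C)-s)}/\aut(C)^2$. Decomposing $H$ into components gives
\begin{equation}\label{product}
y^nZ_n\le\prod_C\sum_{m\ge0}\frac{z_C^m}{m!^2}\le\exp\Bigl(\sum_C\min\{z_C,2\sqrt{z_C}\}\Bigr).
\end{equation}
If $t=1$, let $\tau:=1$. Otherwise, choose $\tau\in[1,t)$ with $\kappa(\tau)<\kappa(t)+\gamma$. In both cases $r^{-\tau}=o(n)$. Since $\min\{z,2\sqrt z\}\le2z^{\tau/2}$, the trees contribute to the last sum in \eqref{product} at most
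\[
2r^{-\tau}\sum_{s\ge1}y^{\tau s/2}\sigma_s(\tau)=O(r^{-\tau})=o(n).
\]

Now let $C$ have $s$ vertices and $s+i$ edges, where $i\ge0$. Repeatedly deleting leaves reduces $C$ to its \emph{core}. Fix an ordering of the vertices of each possible core. Then $C$ is determined by its core and by the chain of size $s$ formed by the trees hanging from the core. Moreover, $\aut(C)$ is at least the symmetry number of that chain.

For $i=0$, the core is a cycle, and there are at most $s$ choices. For $i\ge1$, it is a subdivision of a connected multigraph, loops allowed, of minimum degree at least~$3$. This multigraph has $v\le\min\{2i,s\}$ vertices and $v+i\le3i$ edges. To specify the core, choose $v$, a spanning tree, a multiset of $i+1$ further edges from at most $v^2\le2is$ possibilities, and the number of subdividing vertices on each edge. So the number of cores is at most
\[
s\cdot16^i\binom{2is+i}{i+1}\binom{s+3i}{3i}\le3es^2(48es)^i\binom{s+3i}{3i}.
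\]
The right side is also an upper bound when $i=0$. Let $\xi:=(48enr^2)^{1/3}$, which tends to zero. The graphs $C$ that are not trees contribute at most
\[
\sum_{s\le n}3es^2y^sD_s(2)\sum_{i\ge0}\binom{s+3i}{3i}\xi^{3i}\le\sum_{s\ge1}\frac{3es^2y^sD_s(2)}{(1-\xi)^{s+1}}.
\]
This is $O(1)$ by Lemma \ref{kappalmm}, since $\kappa(2)\le\kappa(t)$. Thus $Z_n\le y^{-n}e^{o(n)}$. Letting $\gamma\to0$ completes the proof.
\end{proof}

\begin{lmm}\label{tallmm}
If $N^{-1+\ve}\le p\le N^{-1/3}$, then $L_N\ge m_N(1-(\log N)^{-2})$ with probability tending to one.
\end{lmm}
\begin{proof}
Let $n:=m_N$ and $\zeta:=N^{-\ve/7}$. We claim that $a_l\le e^{\zeta n}$ for every $l$. This is clear for $l=0$ and $l=n$. For the other values, we use $(x/j)^j\le e^{x/e}$. If $1\le l\le3n/4$, Lemma~\ref{smalllmm} gives $a_l\le(\zeta n/l)^l\le e^{\zeta n}$.

Let $l=n-j>3n/4$ with $j\ge1$, and let $\beta$ have type $(l,l)$. If $I_\beta=1$, then each vertex of $A'\setminus A$ has at most $\eta np$ neighbors in $A\cap A'$, and likewise in $\Gamma_2$. These $2j$ events are independent of each other and of $I_\alpha$. By \eqref{chernoff}, each has probability at most $e^{-0.7np}\le(Np)^{-4/3}$. So $P(l,l)\le\rho_n(Np)^{-8j/3}$. Since $\lambda_n\ge1$ and $np\ge1$,
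\[
a_l\le\binom nj\binom Nj(Np)^{-4j/3}\le\Bigl(\frac{en}{j(Np)^{1/6}}\Bigr)^{2j}\le\Bigl(\frac{\zeta n}j\Bigr)^{2j}\le e^{\zeta n}.
\]
This proves the claim. By \eqref{factor} and the fact that $n\ge N^{1/3}$,
\[
\pp(L_N\ge n)\ge\frac{(\ee(W))^2}{\ee(W^2)}\ge\frac{e^{-2\zeta n}}{2(n+1)^2}\ge e^{-3\zeta n}.
\]

We now use Talagrand's inequality in the following form \cite[Theorem 7.7.1]{as}. Let $X$ be a function of independent coordinates that changes by at most $1$ when one coordinate is changed. Suppose that whenever $X\ge n$, the values of some $2n$ coordinates already force $X\ge n$. Then for all $u>0$,
\[
\pp(X\le n-u)\,\pp(X\ge n)\le e^{-u^2/(8n)}.
\]
This applies to $X=L_N$, with one coordinate for each vertex of each graph, recording its edges to earlier vertices. Taking $u=n/(\log N)^2$, we get
\[
\pp(L_N\le n-u)\le\exp\Bigl(3\zeta n-\frac n{8(\log N)^4}\Bigr)\to0.\qedhere
\]
\end{proof}

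\begin{proof}[Proof of Theorem \ref{thm2}]
We have $t_N\in[1,2]$ for large $N$, and $\kappa$ is continuous. So we may assume that $t_N\to t$. For $n\sim n_0$ we have $n=o(N)$ and $np^2\to0$, and Lemma~\ref{zlmm} gives
\[
\frac{\log\lambda_n}{2n}=\log(Np)+\kappa(t)-\frac{np}2+o(1).
\]
Taking $n=m_N$ and $n=m_N+1$ shows that $m_N=(2/p)(\log(Np)+\kappa(t)+o(1))$. Taking $n=m_N+\lceil\gamma/p\rceil$, for any fixed $\gamma>0$, shows that $\pp(L_N\ge n)\le\lambda_n\to0$. The matching bound $L_N\ge m_N-o(1/p)$ follows from Theorem \ref{thm1} when $p\ge N^{-1/3}$, and from Lemma \ref{tallmm} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{firstlmm}, $\pp(L_N\ge(1+\theta)n_0)\to0$. So consider $n$ with $m_N-N^\ve\le n\le(1+\theta)n_0$. Uniformly in this range,
\[
(1-p)^n\ge(Np)^{-2-o(1)}\ge N^{-1+2\ve-o(1)}.
\]
Adding an isolated vertex to each of two isomorphic graphs keeps them isomorphic. We use this twice. First, it gives $\rho_{n+1}\ge(1-p)^{2n}\rho_n$, so that $\lambda_{n+1}\ge N^{-2}\lambda_n$. Since $\lambda_n<\log N$ for $n>m_N$, we obtain $\lambda_n\le N^{2N^\ve+3}$ throughout the range.

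Second, if $L_N=n$, then there is an isomorphic pair of $n$-element sets such that, in at least one of the two graphs, every vertex outside the set has a neighbor inside it. Therefore
\[
\pp(L_N=n)\le2\lambda_n\bigl(1-(1-p)^n\bigr)^{N-n}\le2N^{2N^\ve+3}\exp\bigl(-N^{2\ve-o(1)}\bigr).
\]
The sum of these bounds over the range tends to zero.
\end{proof}

\section{Remarks and problems}\label{sec4}
Theorem \ref{thm3} shows that the first moment gives the wrong location below $N^{-1/2}$. It does not exclude two-point concentration somewhere else. The independence number is concentrated on two points down to $p=N^{-2/3+\ve}$~\cite{bh}. Is the same true of~$L_N$?

Theorem \ref{thm1} covers the range between $p=o(1/\log N)$ and $p=(\log N)^{-1/2}$, but there we have estimated $\rho_n$ only through \eqref{rhobd}. The case $p=c/\log N$ seems the most interesting. It amounts to evaluating $\ee(1/\aut(G))$ for a random graph $G$ of bounded average degree.

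We have given the two graphs the same edge probability. For unequal fixed probabilities, the location of $L_N$ takes three different forms~\cite{swz}. Our results do not cover that setting, and it would be good to know the limit law in each of the three regions, as well as its sparse analogue.

\begin{thebibliography}{99}

\bibitem{ak} M.~Akhmejanova and V.~Kozhevnikov. The maximum size of an induced forest in the binomial random graph. \emph{Discrete Math.} \textbf{347} (2024), Paper No.~114030.

\bibitem{as} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.

\bibitem{bh} T.~Bohman and J.~Hofstad. Two-point concentration of the independence number of the random graph. \emph{Forum Math. Sigma} \textbf{12} (2024), Paper No.~e24.

\bibitem{cd} S.~Chatterjee and P.~Diaconis. Isomorphisms between random graphs. \emph{J. Combin. Theory Ser. B} \textbf{160} (2023), 144--162.

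\bibitem{chen} L.~H.~Y.~Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.} \textbf{3} (1975), 534--545.

\bibitem{cdks} O.~Cooley, N.~Dragani\'c, M.~Kang and B.~Sudakov. Large induced matchings in random graphs. \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 267--280.

\bibitem{dk} D.~Diamantidis and T.~Konstantopoulos. The largest common induced subhypergraph of two random hypergraphs with possibly different parameters. arXiv:2612.08970.

\bibitem{dky} D.~Diamantidis, T.~Konstantopoulos and L.~Yuan. A combinatorial approach to phase transitions in random graph isomorphism problems. arXiv:2410.00214.

\bibitem{frieze} A.~M.~Frieze. On the independence number of random graphs. \emph{Discrete Math.} \textbf{81} (1990), 171--175.

\bibitem{hofstad} J.~Hofstad. Concentration of the largest induced tree size of $G_{n,p}$ around the standard expectation threshold. arXiv:2603.03076.

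\bibitem{lenoir} T.~Lenoir. Isomorphisms between random $d$-hypergraphs. arXiv:2405.04670.

\bibitem{olsson} C.~Olsson. The probability of random trees being isomorphic. arXiv:2205.06625.

\bibitem{swz} E.~Surya, L.~Warnke and E.~Zhu. Isomorphisms between dense random graphs. arXiv:2305.04850.

\end{thebibliography}

\end{document}
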